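\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\LQ}[1]{L^{#1}(\Omega_T)}
\newcommand{\WQ}[1]{W^{2,1}_{#1}(\Omega_T)}
\newcommand{\Rhat}{\widehat R}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{\bf\Large Singular limit and convergence rate in a plant-growth model
with autotoxicity: a short proof without bootstrap or compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
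\maketitle
\vspace*{-1.5cm}

\begin{abstract}
Morgan, Soresina, Tang and Tran proved that a two-dimensional reaction-diffusion
model for plant growth with autotoxicity converges to a cross-diffusion system
in the fast reaction limit, with an error of order $\sqrt\eps$. We give a short
proof of both results. The toxicity is bounded by restarting the elementary
$L^2$ duality estimate at every time. Each $L^p$ energy is then bounded by one
application of Gr\"onwall's inequality. Finally, a comparison estimate shows
that the solutions form a Cauchy family. This yields the limit, its uniqueness
and the rate together, with no prior analysis of the cross-diffusion system. As
a complement, we show that the solutions are bounded uniformly in $\eps$.
\end{abstract}

\section{Introduction}

When a population switches rapidly between two states of different motility,
its total density is expected to solve a cross-diffusion equation.
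Iida--Mimura--Ninomiya \cite{IMN} used such a \emph{fast reaction limit} to
approximate the triangular SKT model, and Desvillettes--Trescases \cite{DT}
justified the limit for a class of triangular systems by energy, duality and
compactness methods. For a model of vegetation with autotoxicity,
Morgan--Soresina--Tang--Tran \cite{MSTT} established both the limit and a
convergence rate. Our purpose is to simplify the proof of these two results.

Rates have since been obtained for related systems. Brocchieri--Corrias
\cite{BC} treat a competition model under boundedness and smallness
assumptions. Bouton \cite{B} treats the triangular SKT model up to dimension
four, in stronger norms and for smoother data. The latter proof combines
improved duality, the H\"older estimate of Bouton--Desvillettes--Dietert
\cite{BDD}, an iteration on exponents and energies for the gradients.

\subsection{Problem formulation}

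Fix $T>0$ and a bounded domain $\Omega\subset\mathbb R^2$ with $C^{2,\alpha}$
boundary $\Gamma$ and outer normal $\nu$. Write $\Omega_t:=\Omega\times(0,t)$.
The model, due to Giannino--Iuorio--Soresina \cite{GIS}, describes healthy roots
$R_1^\eps$, exposed roots $R_2^\eps$ and the toxicity $S^\eps$ by
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\pa_tR_1^\eps&=d_1\Delta R_1^\eps+F_1(R_1^\eps,R_2^\eps)-\eps^{-1}Q^\eps,\\
\pa_tR_2^\eps&=d_2\Delta R_2^\eps+F_2(R_1^\eps,R_2^\eps)+\eps^{-1}Q^\eps,\\
\pa_tS^\eps&=d_S\Delta S^\eps+G(R_1^\eps,R_2^\eps)-\rho S^\eps
\end{aligned}
\right.
\end{equation}
in $\Omega_T$, with homogeneous Neumann conditions and initial data
$(R_{10},R_{20},S_0)$. Here
\begin{gather*}
Q^\eps:=f(S^\eps)R_1^\eps-g(S^\eps)R_2^\eps,\\
F_i(R_1,R_2):=\gamma_iR_i(\Rhat-R_1-R_2)-\eta_iR_i,\qquad
G(R_1,R_2):=\mu(\eta_1R_1+\eta_2R_2).
\end{gather*}
The coefficients satisfy $d_1>d_2>0$, $d_S>0$ and
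$\gamma_i,\eta_i,\mu,\rho,\Rhat\ge0$. We put $F:=F_1+F_2$,
$R^\eps:=R_1^\eps+R_2^\eps$ and $R_0:=R_{10}+R_{20}$.

\subsection{Fast reaction limit}

Formally, $Q^\eps\to0$ as $\eps\to0^+$. On the critical manifold
$f(S)R_1=g(S)R_2$, the two densities are determined by their sum $R$:
\begin{equation}\label{xi}
R_1=\xi_1(R,S):=b(S)R,\qquad R_2=\xi_2(R,S):=(1-b(S))R,\qquad b:=\frac{g}{f+g}.
\end{equation}
With $a:=d_1b+d_2(1-b)\ge d_2$ and $\xi_i=\xi_i(R,S)$, the limiting system is
therefore
\begin{equation}\label{lim}
\left\{
\begin{aligned}
\pa_tR&=\Delta\big(a(S)R\big)+F(\xi_1,\xi_2),\\
\pa_tS&=d_S\Delta S+G(\xi_1,\xi_2)-\rho S,
\end{aligned}
\right.
\end{equation}
with homogeneous Neumann conditions and initial data $(R_0,S_0)$.

\subsection{Main results and key ideas}

We work throughout under the hypotheses of \cite{MSTT}.

\begin{assumption}\label{ass}
The data $R_{10},R_{20}\in L^\infty(\Omega)$ are nonnegative, and
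$S_0\in W^{2,\infty}(\Omega)$ has a positive infimum. The rates
$f,g\in C^2([0,\infty))$ satisfy $f\ge0$, $g>0$, $f'\ge0\ge g'$ and $f'(0)>0$.
\end{assumption}

The proof in \cite{MSTT} starts from the improved duality lemma of
Ca\~nizo--Desvillettes--Fellner \cite{CDF}, which bounds $R^\eps$ in
$\LQ{2+\delta}$. A bootstrap raises the exponent to $2+2^n\delta$, and the
Aubin--Lions lemma provides a limit. This limit is shown to be bounded, by an
Alikakos iteration, and then to be unique and regular. The rate is derived from
these properties. We replace this chain by three estimates, whose only inputs
are Ladyzhenskaya's inequality and basic properties of the heat equation.

\medskip

\textbf{The first estimate} bounds the toxicity. In two dimensions a source in
$\LQ2$ just fails to make $S^\eps$ bounded, which is the reason for the exponent
$2+\delta$ above. However, the plain $L^2$ duality estimate on an interval
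$(s,t)$ is a differential inequality in the starting time $s$. Solving it gives
\[
\int_s^t\|R^\eps\|_{L^2(\Omega)}^2\le C(t-s)^\theta,\qquad\theta=(d_2/d_1)^2,
\]
and any positive power of $t-s$ is enough to bound $S^\eps$.

\medskip

\textbf{The second estimate} bounds the energies of \cite{DT,MSTT}. In
\cite{MSTT}, the equation for $S^\eps$ is inserted into the derivative of the
$p$-th energy. This produces the term $\int_\Omega(R^\eps)^{p+1}$, which is
controlled by the previous step of the bootstrap. We instead regard
$|\pa_tS^\eps|+|\na S^\eps|^2$ as a given potential in $\LQ2$. The energy
inequality is then linear, and it closes directly for every $p\ge2$.

\medskip

\textbf{The third estimate} compares two solutions through their distances to
the critical manifold:
\[
\|R_i^\eps-R_i^{\eps'}\|_{\LQ2}\le
C\big(\|Q^\eps\|_{\LQ2}+\|Q^{\eps'}\|_{\LQ2}\big).
\]
It needs only bounds in $\LQ4$, so it can be used before any limit is known to
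exist. It applies equally to solutions of \eqref{lim}, for which $Q=0$.

\begin{theorem}[Fast reaction limit]\label{thm1}
Under Assumption \ref{ass}, system \eqref{lim} has exactly one weak solution
$(R,S)$ in the sense of Definition \ref{def}. Let $R_1,R_2$ be given by
\eqref{xi}. As $\eps\to0^+$, the whole family of classical solutions of
\eqref{sys} satisfies
\begin{equation}\label{conv}
(R_1^\eps,R_2^\eps,S^\eps)\to(R_1,R_2,S)\quad\text{in }\LQ q^2\times\LQ\infty,
\qquad1\le q<\infty.
\end{equation}
Moreover,
\begin{equation}\label{crit}
\|f(S^\eps)R_1^\eps-g(S^\eps)R_2^\eps\|_{\LQ q}\le C_q\,\eps^{1/q},
\qquad2\le q<\infty.
\end{equation}
If $\na S_0\cdot\nu=0$ on $\Gamma$, then also $S\in\WQ q$ for every $q<\infty$.
\end{theorem}

\begin{theorem}[Convergence rate]\label{thm2}
In the setting of Theorem \ref{thm1}, for every $\eps>0$,
\begin{equation}\label{rate}
\sum_{i=1}^2\|R_i^\eps-R_i\|_{\LQ2}+\|S^\eps-S\|_{\WQ2}\le C\sqrt\eps.
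\end{equation}
In particular, $\|R^\eps-R\|_{\LQ2}\le C\sqrt\eps$.
\end{theorem}

\begin{remark}
These statements contain the two main results of \cite{MSTT}, namely Theorems
1.1 and 1.3 there. Two differences of wording need a comment.
\begin{enumerate}
\item A weak solution in \cite{MSTT} has $R\in\LQ q$ and $S\in\WQ q$ for some
$q>4$. Then $\na S$ is continuous on $\overline{\Omega_T}$, which forces
$\na S_0\cdot\nu=0$. This condition is thus implicit in \cite{MSTT}, and under
it Theorem \ref{thm1} gives a solution in that class.
\item The rate in \cite{MSTT} is stated for the strong solution of \eqref{lim}.
A strong solution is a weak one, so Theorem \ref{thm2} applies to it.
\end{enumerate}
\end{remark}

Several ingredients are borrowed. The $L^2$ duality estimate is due to
Pierre--Schmitt \cite{PS}, and its proof by integration in time can be found in
\cite{P}. We obtain a power decay from it as in Morrey's Dirichlet growth
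argument \cite{Mor}; we are not aware of an earlier use of this combination.
Absorbing an $L^2$ potential by Ladyzhenskaya's inequality is a standard device
in two dimensions; compare Lou--Ni--Wu \cite{LNW} for the SKT model. Measuring
differences through an inverse Neumann Laplacian is the projection method of
\cite{MSTT}. Brocchieri--Desvillettes--Dietert \cite{BrDD} use an equivalent
norm to prove uniqueness of bounded solutions of triangular systems.

\medskip

\noindent\textbf{Organisation of the paper.} Section \ref{sec2} contains the
first two estimates. Section \ref{sec3} contains the third and completes the
proofs of both theorems. Section \ref{sec4} is not needed for them. It gives a
uniform $L^\infty$ bound and recovers the remaining assertions of \cite{MSTT}
on the limiting system.

\medskip

\noindent\textbf{Notations.} The norms of $L^p(\Omega)$ and $H^1=H^1(\Omega)$
are written $\|\cdot\|_p$ and $\|\cdot\|_{H^1}$. Positive constants $c,C$ may
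depend on $\Omega,T,f,g$, the coefficients and the data, but never on $\eps$.
Subscripts indicate further dependence.

\section{Uniform-in-\texorpdfstring{$\eps$}{epsilon} bounds}\label{sec2}

\subsection{Classical tools}

We use Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|w\|_4^2\le C\|w\|_2\|w\|_{H^1}
\end{equation}
and the following textbook facts.

\begin{lemma}[Heat regularisation]\label{heat}
Let $\phi\in\LQ2$ and $Z_0\in H^1\cap L^\infty(\Omega)$. Let $Z$ solve
$\pa_tZ-d_S\Delta Z+\rho Z=\phi$ with $\na Z\cdot\nu=0$ and $Z(0)=Z_0$. Then the
following hold for $0<t\le T$.
\begin{enumerate}
\item[(a)] $\|Z\|_{W^{2,1}_2(\Omega_t)}+\|Z(t)\|_{H^1}+\|\na Z\|_{L^4(\Omega_t)}
\le C\big(\|Z_0\|_{H^1}+\|\phi\|_{L^2(\Omega_t)}\big)$.
\item[(b)] If $\phi\ge0$, then $Z(t)\ge e^{-\rho t}\inf Z_0$. For any $\phi$,
\[
\|Z(t)\|_\infty\le\|Z_0\|_\infty+C\int_0^t\frac{\|\phi(s)\|_2}{\sqrt{t-s}}\,ds
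\le\|Z_0\|_\infty+C\|\phi\|_{\LQ4}.
\]
\item[(c)] If $Z_0\in W^{2,\infty}(\Omega)$, then
$\|Z\|_{\WQ q}\le C_q\big(\|Z_0\|_{W^{2,\infty}(\Omega)}+\|\phi\|_{\LQ q}\big)$
for $2\le q<3$. If also $\na Z_0\cdot\nu=0$, this holds for $2\le q<\infty$.
\end{enumerate}
\end{lemma}

Part (a) comes from testing with $Z-\Delta Z$ and applying \eqref{lady} to
$\na Z$. Part (b) combines the maximum principle, Duhamel's formula and the
$L^2$--$L^\infty$ bound for the Neumann heat semigroup \cite[Section 2.4]{D}.
Part (c) is maximal regularity \cite{DHP,LSU}. In the proofs of the theorems it
serves only for the last sentence of Theorem \ref{thm1}.

For fixed $\eps$, system \eqref{sys} has a unique nonnegative classical
solution, which continues as long as it stays bounded \cite{P}. It is global,
as we check in Remark \ref{global}. For all $p<\infty$ and $\tau>0$, its
components belong to $C([0,T];L^p(\Omega))$ and to
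$W^{2,1}_p(\Omega\times(\tau,T))$. The computations below are therefore
justified for positive times, and their integrated forms extend to time zero by
continuity.

In the rest of this section we drop the superscript $\eps$. With
$\lambda:=\Rhat\max\{\gamma_1,\gamma_2\}$, the slow reactions satisfy
\begin{equation}\label{growth}
F_i(R_1,R_2)\le\lambda R_i,\qquad0\le G(R_1,R_2)\le CR.
\end{equation}

\subsection{Bound on the toxicity via restarted duality}

\begin{lemma}[Restarted duality estimate]\label{dual}
Let $\theta:=(d_2/d_1)^2$. For $0\le s<t\le T$,
\[
\int_s^t\|R(\tau)\|_2^2\,d\tau\le C(t-s)^\theta.
\]
\end{lemma}

\begin{proof}
Put $u(\tau):=e^{-\lambda\tau}R(\tau)$ and
$v(\tau):=e^{-\lambda\tau}(d_1R_1+d_2R_2)(\tau)$. Then $0\le d_2u\le v\le d_1u$,
and the sum of the first two equations of \eqref{sys} gives
$\pa_\tau u\le\Delta v$. Fix $t$ and let $\Phi(s):=\int_s^t\|u\|_2^2$.

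Given $s$, the function $W(\tau):=\int_s^\tau v$ satisfies
$u(\tau)\le u(s)+\Delta W(\tau)$ and $\na W\cdot\nu=0$. We multiply by
$v=\pa_\tau W\ge0$ and integrate over $\Omega\times(s,t)$:
\[
d_2\Phi(s)\le\int_\Omega u(s)W(t)-\frac12\|\na W(t)\|_2^2
\le d_1\|u(s)\|_2\sqrt{(t-s)\Phi(s)}.
\]
Hence
\begin{equation}\label{ode}
\theta\,\Phi(s)\le(t-s)\|u(s)\|_2^2=-(t-s)\Phi'(s).
\end{equation}
This says that $(t-s)^{-\theta}\Phi(s)$ is nonincreasing in $s$. By \eqref{ode}
again, its value at $s=0$ is at most $\theta^{-1}T^{1-\theta}\|R_0\|_2^2$.
\end{proof}

\begin{lemma}[Bounds for the toxicity]\label{tox}
We have $c\le S\le C$ in $\Omega_T$, and $V:=1+|\pa_tS|+|\na S|^2$ satisfies
$\|V\|_{\LQ2}\le C$.
\end{lemma}

\begin{proof}
Split $(0,t)$ at the points $s_j:=t-2^{-j}t$, $j\ge0$. The integral of
$(t-s)^{-1}$ over each piece is $\log2$. By the Cauchy--Schwarz inequality and
Lemma \ref{dual},
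\[
\int_0^t\frac{\|R(s)\|_2}{\sqrt{t-s}}\,ds
\le\sum_{j\ge0}\Big(\log2\int_{s_j}^t\|R\|_2^2\Big)^{1/2}
\le C\sum_{j\ge0}2^{-j\theta/2}\le C.
\]
Both bounds on $S$ now follow from \eqref{growth} and Lemma \ref{heat}(b).
Lemma \ref{dual} also bounds $R$ in $\LQ2$, so Lemma \ref{heat}(a) gives the
bound on $V$.
\end{proof}

\begin{remark}\label{global}
The bound on $S(t)$ uses the solution only up to time $t$, so it holds on the
part of $[0,T]$ where the solution exists. There we have
$\pa_tR_i-d_i\Delta R_i\le(\lambda+C/\eps)(R_1+R_2)$, which excludes blow-up by
the maximum principle and Gr\"onwall's inequality.
\end{remark}

\subsection{Energy estimate without bootstrap}

\begin{lemma}[Energy estimate]\label{energy}
For $2\le p<\infty$ and $i=1,2$,
\[
\sup_{t\le T}\|R_i(t)\|_p^p+\frac1\eps\iint_{\Omega_T}|Q|^p\le C_p,
\qquad\|\na R_i\|_{\LQ2}\le C.
\]
\end{lemma}

\begin{proof}
Let $k_1:=f(S)$ and $k_2:=g(S)$. Assumption \ref{ass} makes $f$ and $g$ positive
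on $(0,\infty)$, so Lemma \ref{tox} gives
\begin{equation}\label{k}
c\le k_i\le C,\qquad|\pa_tk_i|+|\na k_i|^2\le CV.
\end{equation}
Set $y_i:=k_iR_i$ and $w_i:=y_i^{p/2}$, so that $Q=y_1-y_2$. The energy
\[
E:=\sum_{i=1}^2\int_\Omega k_i^{p-1}R_i^p=\sum_{i=1}^2\int_\Omega\frac{w_i^2}{k_i}
\]
has the derivative
\[
E'=\sum_{i=1}^2\Big(p\int_\Omega y_i^{p-1}\pa_tR_i
+(p-1)\int_\Omega\frac{\pa_tk_i}{k_i^2}\,w_i^2\Big).
\]
We insert the equations for $R_1$ and $R_2$. The fast reaction contributes
\[
-\frac p\eps\int_\Omega(y_1^{p-1}-y_2^{p-1})(y_1-y_2)\le-\frac1\eps\|Q\|_p^p.
\]
By \eqref{growth}, the slow reactions contribute at most $p\lambda E$. The
diffusion of $R_i$ contributes
\begin{align*}
-pd_i\int_\Omega\na y_i^{p-1}\cdot\na\frac{y_i}{k_i}
&=-\frac{4(p-1)}p\,d_i\int_\Omega\frac{|\na w_i|^2}{k_i}
+2(p-1)d_i\int_\Omega\frac{w_i\na w_i\cdot\na k_i}{k_i^2}\\
&\le-d_i\int_\Omega\frac{|\na w_i|^2}{k_i}
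+p^2d_i\int_\Omega\frac{|\na k_i|^2}{k_i^3}\,w_i^2.
\end{align*}
Using \eqref{k} and $V\ge1$, we obtain, with $c$ and $C$ independent of $p$,
\begin{equation}\label{en}
E'+2c\sum_{i=1}^2\|w_i\|_{H^1}^2+\frac1\eps\|Q\|_p^p
\le Cp^2\sum_{i=1}^2\int_\Omega Vw_i^2.
\end{equation}
By \eqref{lady}, $\int_\Omega Vw_i^2\le C\|V\|_2\|w_i\|_2\|w_i\|_{H^1}$. Young's
inequality then gives
\[
E'+c\sum_{i=1}^2\|w_i\|_{H^1}^2+\frac1\eps\|Q\|_p^p\le C_p\|V\|_2^2\,E.
\]
Since $\int_0^T\|V\|_2^2\le C$ and $E(0)\le C_p$, Gr\"onwall's inequality proves
the first claim. For $p=2$ it also bounds $\na y_i$ in $\LQ2$. The second claim
follows from $k_i\na R_i=\na y_i-R_i\na k_i$, because $R_i$ and $\na k_i$ are
bounded in $\LQ4$.
\end{proof}

\section{Fast reaction limit and convergence rate}\label{sec3}

\subsection{A comparison estimate}

Solutions of \eqref{sys} and of \eqref{lim} both satisfy the underdetermined
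system
\begin{equation}\label{slow}
\pa_tR=\Delta(d_1R_1+d_2R_2)+F(R_1,R_2),\qquad
\pa_tS=d_S\Delta S+G(R_1,R_2)-\rho S,
\end{equation}
where $R=R_1+R_2$. Since $\eps$ does not appear here, we can treat them
together.

\begin{definition}[Admissible triples and weak solutions]\label{def}
A triple $(R_1,R_2,S)$ of nonnegative functions is \emph{admissible} if
\[
R_1,R_2\in\LQ4\cap L^2(0,T;H^1),\qquad\pa_tR\in L^2(0,T;(H^1)^*),\qquad S\in\WQ2,
\]
if $(R,S)(0)=(R_0,S_0)$, and if for all $\varphi\in L^2(0,T;H^1)$
\begin{equation}\label{weak}
\begin{aligned}
\int_0^T\langle\pa_tR,\varphi\rangle
+\iint_{\Omega_T}\na(d_1R_1+d_2R_2)\cdot\na\varphi
&=\iint_{\Omega_T}F(R_1,R_2)\varphi,\\
\iint_{\Omega_T}\big(\pa_tS\,\varphi+d_S\na S\cdot\na\varphi+\rho S\varphi\big)
&=\iint_{\Omega_T}G(R_1,R_2)\varphi.
\end{aligned}
\end{equation}
Its \emph{defect} is $Q:=f(S)R_1-g(S)R_2$. A pair $(R,S)$ is a \emph{weak
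solution} of \eqref{lim} if $(\xi_1(R,S),\xi_2(R,S),S)$ is admissible.
\end{definition}

Weak solutions thus correspond exactly to admissible triples with zero defect.
The weak solutions of \cite{MSTT} are of this kind. Indeed, they satisfy
\eqref{weak} with $R_i=\xi_i$, and have $S$ bounded, $\na R\in\LQ2$ and
$R,\na S\in\LQ4$, so that $\na\xi_i\in\LQ2$.

\begin{lemma}[Comparison]\label{comp}
Let $(R_1,R_2,S)$ and $(\wt R_1,\wt R_2,\wt S)$ be admissible, with defects $Q$
and $\wt Q$. If $R$ and $\wt R$ have norm at most $M$ in $\LQ4$, then
\[
\sum_{i=1}^2\|R_i-\wt R_i\|_{\LQ2}+\|S-\wt S\|_{\WQ2}
\le C_M\big(\|Q\|_{\LQ2}+\|\wt Q\|_{\LQ2}\big).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $M$. By Lemma \ref{heat}(b),
$c\le S,\wt S\le C$. Write
\[
r_i:=R_i-\wt R_i,\qquad r:=r_1+r_2,\qquad z:=d_1r_1+d_2r_2,\qquad\sigma:=S-\wt S,
\]
and let $D(t):=\|r_1\|_2^2+\|r_2\|_2^2$ and $m(t):=\|1+R+\wt R\|_4^2$. Note that
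$\int_0^Tm\le C$. Since $G$ is linear, Lemma \ref{heat}(a) gives
\begin{equation}\label{sigma}
\|\sigma(t)\|_{H^1}^2+\|\sigma\|_{W^{2,1}_2(\Omega_t)}^2\le C\int_0^tD.
\end{equation}

The definition of the defect can be written as $R_1=b(S)R+Q/(f+g)(S)$. Hence
\[
r_1=b(S)r+e,\qquad r_2=(1-b(S))r-e,\qquad z=a(S)r+(d_1-d_2)e,
\]
where
\[
e:=\big(b(S)-b(\wt S)\big)\wt R+\frac{Q}{(f+g)(S)}-\frac{\wt Q}{(f+g)(\wt S)}.
\]
It follows that $zr\ge\frac{d_2}2r^2-Ce^2$ and $r_1^2+r_2^2\le2r^2+4e^2$.
Moreover, $|e|\le C(\wt R|\sigma|+|Q|+|\wt Q|)$. By H\"older's inequality and
the embedding $H^1\subset L^4(\Omega)$,
\begin{equation}\label{coer}
\int_\Omega zr\ge\frac{d_2}4D
-C\big(m\|\sigma\|_{H^1}^2+\|Q\|_2^2+\|\wt Q\|_2^2\big).
\end{equation}

Define $U:=(I-\Delta)^{-1}r$ by $(U,\varphi)_{H^1}=\int_\Omega r\varphi$ for all
$\varphi\in H^1$. Then $U\in H^1(0,T;H^1)$ and $U(0)=0$. We test the equation
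for $r$ with $U$, and use the definition of $U$ with $\varphi=z$:
\[
\frac12\frac d{dt}\|U\|_{H^1}^2+\int_\Omega zr
=\int_\Omega\big(z+F(R_1,R_2)-F(\wt R_1,\wt R_2)\big)U.
\]
As $F$ is a quadratic polynomial, the right-hand side is at most
\[
C\int_\Omega(1+R+\wt R)(|r_1|+|r_2|)|U|\le C\sqrt{mD}\,\|U\|_4
\le\frac{d_2}8D+Cm\|U\|_{H^1}^2.
\]
By \eqref{coer} and \eqref{sigma}, the function
$Y(t):=\frac12\|U(t)\|_{H^1}^2+\frac{d_2}8\int_0^tD$ therefore satisfies
\[
Y'\le CmY+C\big(\|Q\|_2^2+\|\wt Q\|_2^2\big),\qquad Y(0)=0.
\]
Gr\"onwall's inequality and \eqref{sigma} finish the proof.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Lemma \ref{energy} gives \eqref{crit}. It also bounds $R_i^\eps$ in
$L^2(0,T;H^1)$ and in $\LQ q$ for every $q<\infty$. By \eqref{slow},
$\pa_tR^\eps$ is then bounded in $L^2(0,T;(H^1)^*)$. So the solutions of
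\eqref{sys} are admissible, with a common bound $M$. Lemma \ref{comp} and
\eqref{crit} yield
\[
\sum_{i=1}^2\|R_i^\eps-R_i^{\eps'}\|_{\LQ2}+\|S^\eps-S^{\eps'}\|_{\WQ2}
\le C\big(\sqrt\eps+\sqrt{\eps'}\big).
\]
The family is thus Cauchy in $\LQ2^2\times\WQ2$. Call its limit $(R_1,R_2,S)$.
Letting $\eps'\to0$ gives \eqref{rate}. By interpolation, $R_i^\eps\to R_i$ in
$\LQ q$ for every $q<\infty$. Lemma \ref{heat}(b) then gives
\[
\|S^\eps-S^{\eps'}\|_{\LQ\infty}\le C\sum_{i=1}^2\|R_i^\eps-R_i^{\eps'}\|_{\LQ4}
\to0\qquad(\eps,\eps'\to0),
\]
which completes the proof of \eqref{conv}.

By the uniform bounds, $R_i^\eps\rightharpoonup R_i$ in $L^2(0,T;H^1)$ and
$R^\eps\rightharpoonup R$ in $H^1(0,T;(H^1)^*)$. The only nonlinear term in
\eqref{weak} is $F(R_1^\eps,R_2^\eps)$, and it converges in $\LQ2$. Hence
\eqref{weak} and the initial conditions pass to the limit, and $(R_1,R_2,S)$ is
admissible. Its defect vanishes by \eqref{conv} and \eqref{crit}. Therefore
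\eqref{xi} holds, and $(R,S)$ is a weak solution of \eqref{lim}.

Uniqueness is Lemma \ref{comp} with $Q=\wt Q=0$. The last assertion of Theorem
\ref{thm1} follows from Lemma \ref{heat}(c), since $R_i\in\LQ q$ for every
$q<\infty$.
\end{proof}

\section{Further estimates}\label{sec4}

\subsection{Uniform \texorpdfstring{$L^\infty$}{L-infinity}-boundedness}

The bootstrap of \cite{MSTT} does not give a bound for $R_i^\eps$ in $\LQ\infty$
that is uniform in $\eps$; see Remark 1.1 there. The dependence of \eqref{en} on
$p$ is explicit, so Moser's iteration \cite{Mos} gives such a bound. In
particular, the constant in \eqref{crit} can be taken independent of $q$.

\begin{proposition}\label{bdd}
We have $\|R_i^\eps\|_{\LQ\infty}+\|R_i\|_{\LQ\infty}\le C$ for $i=1,2$.
Moreover, with $C$ independent of $q\in[2,\infty)$,
\[
\|Q^\eps\|_{\LQ q}+\sum_{i=1}^2\|R_i^\eps-R_i\|_{\LQ q}\le C\eps^{1/q}.
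\]
\end{proposition}

\begin{proof}
We use the notation of the proof of Lemma \ref{energy}. That lemma and Lemma
\ref{heat}(c) bound $S^\eps$ in $\WQ{5/2}$. The Gagliardo--Nirenberg inequality
$\|\na S^\eps\|_5^2\le C\|S^\eps\|_\infty\|S^\eps\|_{W^{2,5/2}(\Omega)}$ then
bounds $V$ in $\LQ{5/2}$. Integrating \eqref{en}, and using \eqref{lady} and
H\"older's inequality, we get
\[
\sum_{i=1}^2\|y_i\|_{\LQ{2p}}^p=\sum_{i=1}^2\|w_i\|_{\LQ4}^2
\le CE(0)+Cp^2\sum_{i=1}^2\|y_i\|_{\LQ{5p/3}}^p.
\]
Thus $N(q):=\max_i\max\{\|y_i(0)\|_\infty,\|y_i\|_{\LQ q}\}$ satisfies
$N(2p)\le(Cp^2)^{1/p}N(5p/3)$. Take $p_n:=2(6/5)^n$, so that $2p_n=5p_{n+1}/3$.
The product $\prod_{n\ge0}(Cp_n^2)^{1/p_n}$ converges, and $N(10/3)\le C$ by
Lemma \ref{energy}. Hence $y_i\le C$, which bounds $R_i^\eps$ and its limit. The
last claim follows by interpolation between $\LQ2$ and $\LQ\infty$.
\end{proof}

\subsection{On the limiting system}

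Of the assertions of \cite[Theorem 1.2]{MSTT}, only strong solvability and
stability remain. For completeness we derive them, along the lines of that
paper. Regularity up to $t=0$ necessarily requires more than
$R_0\in L^\infty(\Omega)$.

\begin{proposition}
Suppose Assumption \ref{ass} and $\na S_0\cdot\nu=0$.
\begin{enumerate}
\item[(i)] We have $R\in W^{2,1}_q(\Omega\times(\tau,T))$ for $2\le q<\infty$
and $\tau>0$. One may take $\tau=0$ if $R_0\in W^{2,q}(\Omega)$ and
$\na R_0\cdot\nu=0$.
\item[(ii)] Let $(\wt R,\wt S)$ be the weak solution for data
$(\wt R_0,\wt S_0)$ satisfying the same hypotheses, and put
$\omega:=\|R_0-\wt R_0\|_2+\|S_0-\wt S_0\|_{H^1}+\|S_0-\wt S_0\|_\infty$. Then
\[
\|R-\wt R\|_{L^2(0,T;H^1)}+\|S-\wt S\|_{\WQ2}\le C\omega,
\]
where $C$ depends on bounds for both sets of data.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{bdd}, $R$ is bounded. Since $S\in\WQ q$ for all $q<\infty$,
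both $S$ and $\na S$ are continuous on $\overline{\Omega_T}$. The same holds for
$\wt R$ and $\wt S$.

(i) Let $A:=a(S)$, and let $\chi(t)$ be a smooth cutoff vanishing near $0$, or
$\chi\equiv1$ in the case $\tau=0$. Since $\na A\cdot\nu=0$, the function
$Z:=\chi R$ is a weak solution of the linear Neumann problem
\[
\pa_tZ-\na\cdot(A\na Z)-\na A\cdot\na Z
=\chi\big(R\Delta A+F(\xi_1,\xi_2)\big)+\chi'R,\qquad Z(0)=\chi(0)R_0.
\]
Here $A\ge d_2$ is continuous, $\na A$ is bounded, and the right-hand side lies
in $\LQ q$. Such a problem has a solution in $\WQ q$ \cite{DHP,LSU}, and its
weak solutions are unique by the $L^2$ energy estimate. So $Z\in\WQ q$.

(ii) Put $r:=R-\wt R$, $\sigma:=S-\wt S$ and
$K(t):=\omega^2+\sup_{[0,t]}(\|r\|_2^2+\|\sigma\|_2^2)$. The reaction terms of
the two solutions differ by at most $C(|r|+|\sigma|)$. Hence Lemma
\ref{heat}(a),(b) gives $\|\sigma(t)\|_{H^1}^2+\|\sigma(t)\|_\infty^2\le CK(t)$.
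Also,
\[
\big|\na\big(a(S)R-a(\wt S)\wt R\big)-a(S)\na r\big|
\le C\big(|r|+|\sigma|+|\na\sigma|+|\sigma||\na\wt R|\big).
\]
Testing the equations for $r$ and $\sigma$ with $r$ and $\sigma$, we obtain
\[
\frac d{dt}\big(\|r\|_2^2+\|\sigma\|_2^2\big)+d_2\|\na r\|_2^2
\le C\big(1+\|\na\wt R\|_2^2\big)K.
\]
Gr\"onwall's inequality gives $K(T)+\|\na r\|_{\LQ2}^2\le C\omega^2$, and Lemma
\ref{heat}(a) then bounds $\sigma$ in $\WQ2$ by $C\omega$.
\end{proof}

\end{document}
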